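\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\A{\mathsf A}
\def\ta{\tilde a}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\Ob{\overline\Omega}

\title[Generic coefficient identification from final data]{Generic coefficient identification in parabolic equations from one final state at an arbitrary time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30, 35K20.}
\keywords{inverse problem, parabolic equation, final data, generic uniqueness, Lipschitz stability}

\begin{document}

\begin{abstract}
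We study the recovery of the coefficient $a$ in $u_t=\operatorname{div}(a\nabla u)$, under homogeneous Dirichlet conditions, from its boundary values and one state $u(\cdot,T)$. Uniqueness was known for large $T$ under a spectral gap condition. We prove that in every dimension $n\ge2$ a generic smooth coefficient is determined by any nondegenerate state of any solution, at any time, even if the initial state and the time are unknown. The competing coefficient is only H\"older continuous and obeys no a priori bound. For $n=2,3$ we deduce generic uniqueness for each smooth nonnegative initial state and each $T>0$. For a constant initial state we obtain Lipschitz stability at each $T>0$ on an open dense set of coefficients. The proof shows that a weak point singularity of $a$ is carried along a gradient line of the data to an end where it cannot exist.
\end{abstract}

\maketitle

\section{Introduction and main results}

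Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with $C^\infty$ boundary $\Gamma$ and exterior unit normal $\nu$. We fix a positive function $a_0\in C^\infty(\Gamma)$ and put
\[
\A=\{a \text{ H\"older continuous on }\Ob:\ a>0,\ a|_\Gamma=a_0\},\qquad \A^k=\A\cap C^k(\Ob).
\]
The H\"older exponent may depend on $a$. The set $\A^k$, $k\le\infty$, carries the $C^k$ topology. Since $\A^\infty$ is a Baire space, its residual subsets are dense. For $a\in\A$ let $L_a$ be the Dirichlet realization of $-\div(a\nabla\cdot)$ in $L^2(\Omega)$. If $u_0\in L^2(\Omega)$, then $u(\cdot,t)=e^{-tL_a}u_0$ solves
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
u_t-\div(a\nabla u)=0&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\Gamma\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
We are concerned with the following inverse problem (P): recover $a\in\A$ from the state $u(\cdot,T)$ at one time $T>0$.

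\medskip
Questions of this kind come from groundwater hydrology and were formulated by Alessandrini and Vessella \cite{AV}. Problem (P) is the case of zero boundary input in Alessandrini's open problem \cite[Problem 8.2]{A20}. Isakov \cite{Is} treated a one-dimensional version with a monotone boundary input. Triki \cite{Tr} proved uniqueness and Lipschitz stability for (P) when $n=2,3$ and $T$ is large. His coefficients lie in a bounded subset of $C^1(\Ob)$ and satisfy a gap condition on all eigenvalues, and his method is to reduce $u(\cdot,T)$ to its first eigenmode. Large times are also used in \cite{JLQZ} for an equation with a source; see \cite{HJZ} for subdiffusion. Lin and Lin \cite{LL} recently reached every $T>0$ by changing the experiment: they impose the boundary input $e^{\lambda t}$, with $\lambda$ large in terms of $T$ and of a priori bounds. De Cezaro and Johansson \cite{DJ} assume that $a$ is known near $\Gamma$, together with differential conditions on the final state. For a linear source problem, Choulli and Yamamoto \cite{CY} proved well-posedness for generic values of a diffusion parameter. To our knowledge, no global uniqueness theorem at an arbitrary time is available for (P) itself.

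\medskip
We prove such a theorem for generic coefficients. It uses no spectral information and no a priori bound, and the initial state need not be known. The only hypothesis on the data can be checked on the measurement.

\begin{definition}\label{nondeg}
A function $g\in C^\infty(\Ob)$ vanishing on $\Gamma$ is \emph{nondegenerate} if its Hessian is invertible at each critical point in $\Omega$, and $0$ is a regular value of $\partial_\nu g:\Gamma\to\R$.
\end{definition}

For every $a\in\A^\infty$ and $T>0$, the state $e^{-TL_a}u_0$ is nondegenerate for an open dense set of $u_0\in L^2(\Omega)$; see Lemma \ref{lines}.

\begin{theorem}\label{main}
Let $n\ge2$. There is a residual set $\mathsf R\subset\A^\infty$, depending only on $\Omega$ and $a_0$, with the following property. Let $a\in\mathsf R$, $\ta\in\A$, $u_0,\tilde u_0\in L^2(\Omega)$ and $T,\tilde T>0$. If
\[
e^{-TL_a}u_0=e^{-\tilde TL_{\ta}}\tilde u_0
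\]
and this function is nondegenerate, then $\ta=a$. If moreover $\tilde T=T$, then $\tilde u_0=u_0$.
\end{theorem}

When the initial state is prescribed, the hypothesis on the data can be dropped.

\begin{theorem}\label{fixed}
Let $n\in\{2,3\}$ and $T>0$, and let $u_0\in C^\infty(\Omega)\cap L^\infty(\Omega)$ be nonnegative and not identically zero. Then $e^{-TL_a}u_0$ is nondegenerate for an open dense set of $a\in\A^\infty$. Hence, for a residual set of $a\in\A^\infty$, the state $u(\cdot,T)$ determines $a$ in $\A$.
\end{theorem}

Our last result is the stability estimate of \cite{Tr} at an arbitrary time. For $a_+>1$ put
\[
\A_+=\{\ta\in\A:\ \ta\ge1/a_+,\ \|\ta\|_{W^{1,\infty}(\Omega)}\le a_+\}.
\]

\begin{theorem}\label{stab}
Let $n,T,u_0$ be as in Theorem \ref{fixed}. Let $\mathsf C$ be the set of $a\in\A^\infty$ such that $\Delta u(\cdot,T)<0$ at every critical point of $u(\cdot,T)$. This set is open, and $\mathsf C=\A^\infty$ if $u_0\equiv1$. For every $a_+>1$ there is an open dense set $\mathsf S\subset\mathsf C$ such that, for $a\in\mathsf S$,
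\begin{equation}\label{lip}
\|a-\ta\|_{L^2(\Omega)}\le C\,\|e^{-TL_a}u_0-e^{-TL_{\ta}}u_0\|_{H^2(\Omega)}\qquad\text{for all }\ta\in\A_+.
\end{equation}
The constant $C$ is locally uniform with respect to $a\in\mathsf S$.
\end{theorem}

\begin{remark}
Genericity cannot be removed from Theorem \ref{main}. Let $\Omega$ be the unit ball and $a_0=1$. Let $\varphi_1>0$ and $\varphi_2$ be the first two radial Dirichlet eigenfunctions of the Laplacian. For small $\eps\ne0$ the function $g=\varphi_1+\eps\varphi_2$ is positive and nondegenerate, with $g'(r)<0$ on $(0,1]$. Put
\[
\ta(r)=-\frac{\mu}{r^{n-1}g'(r)}\int_0^r g(s)s^{n-1}\,ds,
\]
with $\mu>0$ chosen so that $\ta(1)=1$. Then $\ta\in\A^\infty$ and $L_{\ta}g=\mu g$, so $\ta\not\equiv1$. At any time, $g$ is a final state for both coefficients $1$ and $\ta$, with different initial states.
\end{remark}

\begin{remark}
We do not claim that the exceptional sets in Theorems \ref{fixed} and \ref{stab} are empty, and our constant in \eqref{lip} is not explicit. On the other hand $\mathsf S$ is open, so it does not consist of irregular functions only. For instance, if $b\in\A^\infty$ and $\varrho$ is a smooth defining function of $\Omega$, it contains a dense set of coefficients $b+\varrho P$ with $P$ a polynomial.
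\end{remark}

The idea of the proof is as follows. If $a$ and $\ta$ produce the same state $g$, then $h=\ta-a$ satisfies
\[
\div(h\nabla g)=\partial_t\tilde u(\cdot,\tilde T)-\partial_tu(\cdot,T).
\]
As in the stationary problem \cite{Ri,A86}, this is an ordinary differential equation along each gradient line of $g$. We do not try to make its right-hand side small. We use only that it is one derivative smoother than the coefficients. The equation has a condition at \emph{both} ends of a typical line: $h$ vanishes on $\Gamma$, and it is bounded at an extremum of $g$. Each condition forces $h$ to be smooth along the line. Suppose now that $a$ has a singularity $|x-x_0|^\kappa$ of high order. On crossing $x_0$, the function $h/a$ acquires a singularity transverse to the line, with amplitude proportional to $\nabla g\cdot\nabla(h/a)(x_0)$. This amplitude must therefore vanish. A category argument transfers the conclusion to generic smooth coefficients and to a dense set of points $x_0$. Then $h/a$ is constant along the lines, and hence zero.

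Theorem \ref{fixed} uses transversality in the manner of Uhlenbeck \cite{Uh}. In Theorem \ref{stab}, stability on an open set is derived from injectivity of the linearization and compactness, a scheme familiar from the work of Stefanov and Uhlmann \cite{SU}.

\medskip
Section \ref{S2} collects facts on the transport equation and on gradient lines. The three theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The appendix states the standard elliptic and parabolic estimates that we use.

\section{Preliminary results}\label{S2}

For a non-integer $s>0$, $C^s$ denotes the usual H\"older class. Neighborhoods are taken in $\Ob$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The next definition covers at once the nonlinear problem ($\sigma=1$) and its linearization ($\sigma=0$).

\begin{definition}\label{null}
Let $a\in\A^2$. A \emph{null family} for $a$ consists of a number $\sigma\in\{0,1\}$, a function $h$ on $\Ob$ with $h|_\Gamma=0$, and functions $g_j,w_j\in H^1_0(\Omega)$, $j\ge0$, such that $w_0=0$ and
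\begin{equation}\label{system}
\div(a\nabla g_j)=g_{j+1},\qquad \div\big((a+\sigma h)\nabla w_j\big)+\div(h\nabla g_j)=w_{j+1}.
\end{equation}
We also require that, for some integer $M\ge2$, called a \emph{bound} of the family,
\begin{equation}\label{bound}
\|h\|_{C^{1/M}(\Ob)}\le M,\qquad a+\sigma h\ge1/M,\qquad \|g_j\|_2+\|w_j\|_2\le M^{j+1}j!.
\end{equation}
\end{definition}

The energy estimate and finitely many applications of Lemma \ref{elliptic} give
\begin{equation}\label{apriori}
\|g_j\|_{C^{5/2}(\Ob)}+\|w_j\|_{C^{1+1/M}(\Ob)}\le C(j,M,\|a\|_{C^2},\min a).
\end{equation}
We always write
\[
g=g_0,\qquad X=a\nabla g,\qquad \beta=h/a,\qquad \omega=w_1-g_1\beta .
\]
Then $\div X=g_1$, and the second equation of \eqref{system} with $j=0$ reads $\div(\beta X)=w_1$. Let $\phi_\tau$ be the flow of $X$, and let
\[
J_\tau=\det D\phi_\tau=\exp\int_0^\tau g_1\circ\phi_t\,dt .
\]

\begin{lemma}\label{transport}
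Let $\beta,f\in L^2(\Omega)$ satisfy $\div(\beta X)=f$ in $\Omega$, and let $\tau\in\R$. For almost every $x$ whose trajectory stays in $\Omega$ between the times $0$ and $\tau$,
\begin{equation}\label{flux}
\beta(\phi_\tau x)J_\tau(x)=\beta(x)+\int_0^\tau f(\phi_tx)J_t(x)\,dt .
\end{equation}
If $\beta$ and $f$ are continuous, this holds for all such $x$. In particular, for a null family, $\beta$ has derivative $\omega$ along every trajectory of $X$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^1$ be supported in the open set of such points, and put $\psi_t=\psi\circ\phi_{-t}$. Then
$\frac{d}{dt}\int\beta\psi_t=-\int\beta X\cdot\nabla\psi_t=\int f\psi_t$.
Integrate in $t$ and change variables.
\end{proof}

Let $C^2_0=\{g\in C^2(\Ob):g|_\Gamma=0\}$. We call $x\in\Omega$ \emph{regular for} $g\in C^2_0$ if $\nabla g(x)\ne0$ and each of the two half-trajectories of $\nabla g$ issued from $x$ either reaches $\Gamma$ in finite time, or converges to a local extremum in $\Omega$ with definite Hessian. A trajectory that reaches $\Gamma$ does so transversally, because $\nabla g$ is nonzero along it and normal to $\Gamma$. Both alternatives persist under perturbation. Hence
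\begin{equation}\label{open}
\{(x,g):x\text{ is regular for }g\}\quad\text{is open in }\Omega\times C^2_0 .
\end{equation}

\begin{lemma}\label{lines}
{\rm(i)} A nondegenerate $g$ has finitely many critical points in $\Omega$, and its regular points are dense.

{\rm(ii)} Nondegeneracy is an open condition in the $C^\infty$ topology. If $a\in\A^\infty$ and $T>0$, then $e^{-TL_a}u_0$ is nondegenerate for an open dense set of $u_0\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Write $g=\varrho\psi$, with $\varrho$ a defining function of $\Omega$, and extend $\psi$ smoothly across $\Gamma$. Near $\Sigma=\{x\in\Gamma:\partial_\nu g=0\}$ the functions $\varrho,\psi$ are part of a coordinate system. So the critical set of $g$ near $\Gamma$ is the submanifold $\Sigma$, and the Hessian is nondegenerate and indefinite transversally to $\Sigma$. There is thus a collar of $\Gamma$ without interior critical points, also for nearby functions vanishing on $\Gamma$. This gives finiteness and openness.

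A half-trajectory that does not reach $\Gamma$ converges to an interior critical point or to $\Sigma$. By the stable manifold theorem for Morse--Bott functions \cite{AB}, the points whose trajectory converges to a saddle or to $\Sigma$ lie in countably many submanifolds of positive codimension. This proves (i).

It remains to prove density in (ii). Let $\varphi_1,\varphi_2,\dots$ be the eigenfunctions of $L_a$. Since $\partial_\nu\varphi_1$ does not vanish, Sard's theorem for $\partial_\nu g/\partial_\nu\varphi_1$ shows that adding a suitable small multiple of $\varphi_1$ to $u_0$ achieves the condition on $\Gamma$. The eigenfunction expansion of a function in $C_c^\infty(\Omega)$ converges in $C^1$. Hence, for some $N$, the vectors $\nabla\varphi_1,\dots,\nabla\varphi_N$ span $\R^n$ at each point outside the collar. By parametric transversality, adding almost any small combination of $\varphi_1,\dots,\varphi_N$ makes the remaining critical points nondegenerate.
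\end{proof}

\begin{lemma}\label{compose}
Let $\mu>1$ be a non-integer. Let $H:\R^n\to\R^m$ be positively homogeneous of degree $\mu$ and smooth away from $0$. Let $A$ be of class $C^{\mu+1}$ near $0$, with values in $\R^m$, and let $\Phi$ be smooth near $A(0)$. Then $\Phi(A+H)-D\Phi(A(0))H$ is of class $C^{\mu+1}$ near $0$.
\end{lemma}

\begin{proof}
The function in question equals $\Phi(A)+BH$, where
\[
B=\int_0^1\big(D\Phi(A+tH)-D\Phi(A(0))\big)\,dt .
\]
In the space $C^{\mu+1}(\{1/2\le|y|\le2\})$ we have $A(r\cdot)-A(0)=O(r)$ and $H(r\cdot)=O(r^\mu)$ as $r\to0$. Hence $B(r\cdot)=O(r)$ and $(BH)(r\cdot)=O(r^{\mu+1})$. As $\mu+1$ is not an integer, these bounds imply that $BH\in C^{\mu+1}$ near $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

We begin with coefficients that have one weak singularity. Let $x_0\in\Omega$, $b\in\A^\infty$ and $\eps>0$. Let $\chi\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ near $x_0$, and put
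\begin{equation}\label{singular}
a(x)=b(x)+\eps\chi(x)|x-x_0|^\kappa,\qquad \kappa=k+\tfrac12,\quad k\ge3\text{ an integer}.
\end{equation}
Consider a null family for $a$ such that $x_0$ is regular for $g$. Let $\ell$ be the closure of the trajectory through $x_0$. Each of its two endpoints is a point of $\Gamma$ or a nondegenerate extremum. By Lemma \ref{elliptic}, every $g_j$ is smooth on $\Ob\setminus\{x_0\}$ and of class $C^{\kappa+1}$ near $x_0$. Hence $\phi_\tau$ and $J_\tau$ are of class $C^\kappa$, and they are smooth along arcs that avoid $x_0$.

\begin{lemma}\label{ends}
For every $m$, the functions $\beta$ and $w_1$ are of class $C^m$ near each point of $\ell\setminus\{x_0\}$. Near $x_0$ we have $\beta\in C^\kappa$ and $w_1\in C^{\kappa+1}$.
\end{lemma}

\begin{proof}
Let $K$ be a compact arc of $\ell$ containing exactly one endpoint $p$. Changing the signs of all $g_j$ and $w_j$ if necessary, we may assume that $X$ points towards $p$. Let $s\in\{\frac12,\frac32,\dots\}$, with $s\le\kappa$ if $x_0\in K$. Assume that each $w_j$ is of class $C^s$ near $K$. By \eqref{apriori} this is true for $s=\frac12$. We claim that $\beta\in C^s$ near $K$.

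If $p\in\Gamma$, the trajectory of a point $x$ near $p$ meets $\Gamma$ at a time $\tau(x)$ depending smoothly on $x$. Since $\beta|_\Gamma=0$, formula \eqref{flux} gives $\beta(x)=-\int_0^{\tau(x)}w_1(\phi_tx)J_t(x)\,dt$. So $\beta\in C^s$ near $p$.

If $p$ is a nondegenerate maximum, the symmetric part of $DX$ is at most $-cI$, with $c>0$, on a small ball centered at $p$. This ball is forward invariant. The variational equations give, by induction on $m\ge1$, the bound $|D^m\phi_\tau|\le C_me^{-c\tau}$ on it. Thus $w_1\circ\phi_\tau$ is bounded in $C^s$, and $J_\tau=\det D\phi_\tau$ decays exponentially in every $C^m$. Since $\beta$ is bounded, letting $\tau\to\infty$ in \eqref{flux} gives
\[
\beta=-\int_0^\infty(w_1\circ\phi_\tau)J_\tau\,d\tau .
\]
So again $\beta\in C^s$ near $p$.

In both cases \eqref{flux}, with a finite $\tau$, carries this regularity to the other points of $K$, which proves the claim. Now $a+\sigma h$ and $h\nabla g_j$ are of class $C^s$ near $K$. By \eqref{system} and Lemma \ref{elliptic}, each $w_j$ is of class $C^{s+1}$ near $K$. The lemma follows by induction on $s$, using both endpoints of $\ell$.
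\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{core}
Let $a$ be given by \eqref{singular}. For every null family for $a$ such that $x_0$ is regular for $g$, we have $\omega(x_0)=0$.
\end{proposition}

\begin{proof}
Choose orthonormal coordinates $y=(y',s)\in\R^{n-1}\times\R$ centered at $x_0$, such that $\nabla g(0)=(0,v)$ with $v>0$.

\medskip
\emph{Step 1. The singular part of $g$.} Near $0$,
\[
\Delta g=\frac{g_1-\nabla b\cdot\nabla g}{a}-\frac{\nabla g}{a}\cdot\eps\nabla|y|^\kappa .
\]
The first term and $\nabla g/a$ are of class $C^\kappa$. Lemma \ref{compose}, with $\mu=\kappa-1$, shows that $\Delta g+\eps v\,a(0)^{-1}\partial_s|y|^\kappa\in C^\kappa$. Since $\Delta(s|y|^\kappa)=(\kappa+n)\partial_s|y|^\kappa$, Schauder's theorem gives
\begin{equation}\label{G}
g-G\in C^{\kappa+2}\text{ near }0,\qquad G(y)=-\frac{\eps v}{a(0)(\kappa+n)}\,s|y|^\kappa .
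\end{equation}

\medskip
\emph{Step 2. The characteristic system.} Near $0$ the trajectories are graphs $s\mapsto(\gamma(s),s)$. By Lemma \ref{transport}, the curve $Z(s)=\big(\gamma(s),\beta(\gamma(s),s)\big)$ solves $Z'=V(Z,s)$. Here, for $Z=(y',\zeta)$,
\[
V(Z,s)=\Big(\frac{\nabla_{y'}g}{\partial_sg},\ \frac{w_1-\zeta g_1}{a\,\partial_sg}\Big).
\]
We apply Lemma \ref{compose} with $A=(b,\nabla(g-G),g_1,w_1)$ and $H=(\eps|y|^\kappa,\nabla G,0,0)$. By \eqref{G} and Lemma \ref{ends}, $A\in C^{\kappa+1}$. We find
\begin{equation}\label{V}
V=\bigg(\frac{\nabla_{y'}G}{v},\ -\frac{w_1(0)-\zeta g_1(0)}{a(0)v}\Big(\frac{\eps|y|^\kappa}{a(0)}+\frac{\partial_sG}{v}\Big)\bigg)+V^\flat,\qquad V^\flat\in C^{\kappa+1}.
\end{equation}
Write the first term as $\sum_if_i(\zeta)H_i(y)$. The $f_i$ are affine and vector valued, and the $H_i$ are $|y|^\kappa$ and the first derivatives of $G$, all homogeneous of degree $\kappa$. Let $D$ denote differentiation in $Z$. Then
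\[
D^{k+1}V=\sum_if_i\,D^{k+1}H_i+W,\qquad |D^{k+1}H_i|\le C|s|^{-1/2},\qquad |D^{k+2}H_i|\le C|s|^{-3/2}.
\]
The functions $W$ and $D^jV$, $j\le k$, are of class $C^{1/2}$. By Lemma \ref{ends} they are also Lipschitz in $Z$ near each point of $\ell$ with $s\ne0$.

\medskip
\emph{Step 3. The singularity created at the origin.} Fix a small $s_0>0$, and let $\gamma(s,0)$, $|s|\le s_0$, describe $\ell$. For small $\theta\ge0$, let $\gamma(s,\theta)$ be the trajectory with $\gamma(-s_0,\theta)=\gamma(-s_0,0)+\theta\eta$. We choose $\eta\in\R^{n-1}$ so that $\partial_\theta\gamma(0,0)=e_1$; this is where $n\ge2$ is used. Let $Z(s,\theta)$ be the corresponding curve.

By Lemma \ref{ends}, $Z(-s_0,\theta)$ is of class $C^{k+2}$ in $\theta$. The derivative $D^{k+1}V$ is continuous in $Z$ for $s\ne0$ and has the integrable majorant $C|s|^{-1/2}$. Hence $Z$ has $k+1$ bounded derivatives in $\theta$, and $Y=\partial_\theta^{k+1}Z$ satisfies
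\[
\partial_sY=DV\,Y+D^{k+1}V[\partial_\theta Z,\dots,\partial_\theta Z]+\Pi .
\]
Here $\Pi$ is a polynomial in the $D^jV$ and the $\partial_\theta^jZ$ with $j\le k$. The increment $\widehat Y(s)=Y(s,\theta)-Y(s,0)$ therefore satisfies $\widehat Y(-s_0)=O(\theta)$ and
\[
\partial_s\widehat Y=DV(Z(s,0),s)\,\widehat Y+E_0+E_1,
\]
where
\[
E_0=\sum_if_i\,\big(D^{k+1}H_i(\gamma(s,\theta),s)-D^{k+1}H_i(\gamma(s,0),s)\big)[\partial_\theta\gamma,\dots,\partial_\theta\gamma],
\]
with $f_i$ and $\partial_\theta\gamma$ evaluated at $\theta=0$.

The remainder $E_1$ contains two kinds of terms. Those involving an increment of $DV$, of $f_i$, or of $\partial_\theta^jZ$ with $j\le k$, are $O(\theta|s|^{-1/2})$. Those involving an increment of $W$, or of $D^jV$ with $j\le k$, are $O(\theta^{1/2})$ uniformly, and $O(\theta)$ for each fixed $s\ne0$. By dominated convergence, $\int|E_1|\,ds=o(\theta^{1/2})$.

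In $E_0$ substitute $s=\theta\tau$. Since $\gamma(0,0)=\partial_s\gamma(0,0)=0$, for fixed $\tau$ we have
\[
\theta^{-1}\gamma(\theta\tau,0)\to0,\qquad\theta^{-1}\gamma(\theta\tau,\theta)\to e_1\qquad(\theta\to0).
\]
Moreover $D^{k+1}H_i$ is homogeneous of degree $-\frac12$, and $|E_0|\le C\theta^{-1/2}\min(|\tau|^{-1/2},|\tau|^{-3/2})$. Let $\mathcal M$ be the propagator of the linear system $Y'=DV(Z(s,0),s)Y$ from $s=0$ to $s=s_0$. Duhamel's formula and dominated convergence give
\begin{equation}\label{jump}
\lim_{\theta\to0}\theta^{-1/2}\,\widehat Y(s_0)=\mathcal M\sum_if_i(\beta(0))\,I(H_i),
\end{equation}
where
\[
I(H)=\int_\R\big(\partial_1^{k+1}H(e_1,\tau)-\partial_1^{k+1}H(0,\tau)\big)\,d\tau .
\]

\medskip
\emph{Step 4. The integrals.} The function $G$ is odd in $s$, so $I(\nabla_{y'}G)=0$. For $H=\partial_sG$ the integrand is the $\tau$-derivative of $\partial_1^{k+1}G(e_1,\tau)-\partial_1^{k+1}G(0,\tau)$. This function is locally absolutely continuous and is $O(|\tau|^{-1/2})$ at infinity. So $I(\partial_sG)=0$.

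Put $c_k=I(|y|^\kappa)$. Replacing $e_1$ by $\rho e_1$, $\rho>0$, multiplies the integral by $\rho^{1/2}$. Differentiating at $\rho=1$, we obtain
\[
\tfrac12c_k=\int_\R\partial_\rho^{k+2}(\rho^2+\tau^2)^{\mu/2}\big|_{\rho=1}\,d\tau\qquad\text{with }\mu=\kappa .
\]
The right-hand side is holomorphic for $\operatorname{Re}\mu<k+1$. For $\operatorname{Re}\mu<-1$ it equals
\[
(\mu+1)\mu\cdots(\mu-k)\,\mathrm B\big(\tfrac12,-\tfrac{\mu+1}2\big),
\]
where $\mathrm B$ is Euler's beta function. None of $\kappa$, $\kappa/2$, $(\kappa+1)/2$ is an integer, so this expression is finite and nonzero at $\mu=\kappa$. Thus $c_k\ne0$.

The equation for $\gamma$ does not involve $\zeta$, so $\mathcal M(0,1)=(0,m)$ for some $m>0$. By \eqref{V}, the limit in \eqref{jump} is
\begin{equation}\label{signal}
\Big(0,\ -\frac{m\,\eps\,c_k}{a(0)^2v}\,\omega(0)\Big).
\end{equation}

\medskip
\emph{Step 5. The other end.} By Lemma \ref{ends}, the function $\Psi(y',\zeta)=\zeta-\beta(y',s_0)$ is of class $C^{k+2}$ near $Z(s_0,0)$. It vanishes at $Z(s_0,\theta)$ for all small $\theta$. Differentiating this identity $k+1$ times shows that $d\Psi(Z(s_0,\theta))\,Y(s_0,\theta)$ is Lipschitz in $\theta$. Hence $d\Psi(Z(s_0,0))\,\widehat Y(s_0)=O(\theta)$, and $d\Psi$ annihilates the vector \eqref{signal}. Since $\partial_\zeta\Psi=1$, we conclude that $\omega(0)=0$.
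\end{proof}

We now pass to smooth coefficients.

\begin{theorem}\label{rigid}
There is a residual set $\mathsf R\subset\A^\infty$ such that, for $a\in\mathsf R$, every null family for $a$ with nondegenerate $g$ satisfies $h=0$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be a countable dense subset of $\Omega$. For $x_0\in\mathcal D$, let $\mathcal N(x_0)$ be the set of $g\in C^2_0$ for which $x_0$ is not regular. It is closed by \eqref{open}. For an integer $M\ge2$, let $\mathsf B(x_0,M)$ be the set of $a\in\A^2$ admitting a null family with bound $M$ such that
\[
\operatorname{dist}_{C^2}(g,\mathcal N(x_0))\ge1/M,\qquad|\omega(x_0)|\ge1/M .
\]

This set is closed in $\A^2$. Indeed, suppose that $a_i\in\mathsf B(x_0,M)$ converge in $\A^2$. By \eqref{bound} and \eqref{apriori} there is a subsequence along which $\sigma$ is constant, $h$ converges uniformly, each $g_j$ converges in $C^2$, and each $w_j$ converges in $C^1$. All the defining conditions pass to the limit.

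Next, $\mathsf B(x_0,M)\cap\A^\infty$ has empty interior in $\A^\infty$. Any neighborhood of $b\in\A^\infty$ contains all elements of $\A^\infty$ in some $C^k$ ball centered at $b$, with $k\ge3$. For small $\eps$ the coefficient \eqref{singular} lies in this ball. By Proposition \ref{core} it does not belong to $\mathsf B(x_0,M)$. Mollify its singular term. This gives elements of $\A^\infty$ converging to it in $C^k$. Since $\mathsf B(x_0,M)$ is closed, they eventually lie in the ball and outside $\mathsf B(x_0,M)$.

Hence $\mathsf R=\A^\infty\setminus\bigcup_{x_0,M}\mathsf B(x_0,M)$ is residual. Let $a\in\mathsf R$, and consider a null family with nondegenerate $g$. Every sufficiently large $M$ is a bound for it, so $\omega$ vanishes at all regular points in $\mathcal D$. The regular points form an open dense set by \eqref{open} and Lemma \ref{lines}, and $\omega$ is continuous. Thus $\omega\equiv0$, and $\beta$ is constant along trajectories.

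At a regular point, $\beta$ therefore equals $0$ or its value at one of the finitely many extrema of $g$. By continuity it takes finitely many values on the connected set $\Ob$. It is then constant, and it vanishes on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be the common final state. Put
\[
\sigma=1,\qquad h=\ta-a,\qquad g_j=(-L_a)^jg,\qquad w_j=(-L_{\ta})^jg-g_j .
\]
Then $w_0=0$ and \eqref{system} holds. The bounds \eqref{bound} follow from Lemma \ref{parabolic}(i). Theorem \ref{rigid} gives $\ta=a$. The last assertion holds because $e^{-TL_a}$ is injective.
\end{proof}

\section{Proof of Theorem \ref{fixed}}\label{S4}

Let $n,T,u_0$ be as in the theorem. For $a\in\A^\infty$ write $L=L_a$, $g=u(\cdot,T)$ and $g_j=\partial_t^ju(\cdot,T)$. The derivative of $g$ with respect to $a$, in the direction $e\in C_c^\infty(\Omega)$, is
\[
\mathcal Be=\int_0^Te^{-(T-t)L}\div(e\nabla u(t))\,dt .
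\]

Place the origin at a critical point of $g$ in $\Omega$. The function $g-g(0)$ does not vanish there to infinite order. Otherwise the same would hold for all $g_j$ with $j\ge1$, and so, by analyticity in time, for $\partial_tu(\cdot,t)$ at all $t>0$. It would then hold for each spectral component of $u_0$, and Aronszajn's theorem \cite{Ar} would give $u_0=0$. Let $p$ be the first nonzero homogeneous Taylor polynomial of $g-g(0)$, and let $d\ge2$ be its degree.

\begin{lemma}\label{symbol}
Let $v\in\R^n$, and suppose that $\partial_v\mathcal Be(0)=0$ for all $e\in C^\infty_c(\Omega)$. Then the polynomial
\begin{multline*}
N_v(\xi)=-d!\,(v\cdot\xi)p(\xi)+\tfrac12|\xi|^2\big((d-2)!\,(v\cdot\xi)\Delta p(\xi)+(d-1)!\,\partial_vp(\xi)\big)\\
-\tfrac14(d-3)!\,|\xi|^4\Delta\partial_vp(\xi)
\end{multline*}
vanishes identically. The last term is omitted if $d=2$.
\end{lemma}

\begin{proof}
Since $u_0\in C^\infty(\Omega)$, the solution is smooth on $\Omega\times[0,T]$. Integrating by parts $J$ times in $t$ gives
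\[
\mathcal Be=\sum_{j<J}(-1)^jL^{-j-1}\div(e\nabla g_j)+\mathcal R_Je .
\]
The remainder consists of terms containing $e^{-TL}$, and of $(-L)^{-J}\int_0^Te^{-(T-t)L}\div(e\nabla\partial_t^Ju)\,dt$. Hence $\|\mathcal R_Je\|_{C^1}\le C\|e\|_{H^{-d}}$ if $J$ is large and $e$ is supported in a fixed compact set.

Take $e=\chi(y)e^{i\lambda\xi\cdot y}$, with $\xi\ne0$, a cut-off $\chi$ equal to $1$ near $0$, and $\lambda\to\infty$. The remainder contributes $O(\lambda^{-d})$. In the interior, $\partial_vL^{-j-1}\div$ is a classical pseudodifferential operator of order $-2j$, modulo a smoothing operator \cite[Section 18.1]{Ho}. So the terms with $2j\ge d$ also contribute $O(\lambda^{-d})$. For $2j<d$ we have
\[
\nabla g_j=a(0)^j\nabla\Delta^jp+O(|y|^{d-2j}).
\]
By the expansion of a pseudodifferential operator on oscillating functions, the $j$-th term at $y=0$ is $O(\lambda^{1-d})$. Its coefficient of $\lambda^{1-d}$ is obtained by replacing $L$ by $-a(0)\Delta$ and $g_j$ by $a(0)^j\Delta^jp$.

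Conjugation by $e^{i\xi\cdot y}$ turns $-\Delta$ into $Q-\Delta$, where $Q=|\xi|^2-2i\xi\cdot\nabla$. On polynomials we have $\sum_j(-1)^j(Q-\Delta)^{-j-1}\Delta^j=Q^{-1}$. The coefficient of $\lambda^{1-d}$ in $\partial_v\mathcal Be(0)$ is therefore
\[
a(0)^{-1}\,Q^{-1}\big[(iv\cdot\xi+\partial_v)(i\xi\cdot\nabla+\Delta)p\big](0).
\]
For $f$ homogeneous of degree $m$, the Neumann series gives $(Q^{-1}f)(0)=m!\,(2i)^m|\xi|^{-2m-2}f(\xi)$. Apply this to the four terms above and use Euler's identity. The coefficient becomes $a(0)^{-1}(2i)^{d-1}|\xi|^{-2d}N_v(\xi)$, and it must vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Hopf's lemma, $g>0$ in $\Omega$ and $\partial_\nu g<0$ on $\Gamma$. Openness follows from Lemma \ref{lines}. So it suffices to show that, for a residual set of $a$, all interior critical points of $g$ are nondegenerate. We divide the pairs $(a,x)$ with $\nabla g(x)=0$ into two types.

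\emph{Type I: $d=2$, or $|\xi|^2$ does not divide $p$.} The polynomial $|\xi|^2$ is irreducible over $\R$. If it does not divide $p$, then $N_v\not\equiv0$ for all $v\ne0$, and $e\mapsto\nabla\mathcal Be(x)$ is onto $\R^n$. Otherwise $p=c|\xi|^2$ and the Hessian is invertible. In both cases $(e,x)\mapsto\nabla g(x)$ is a submersion at the given pair.

\emph{Type II: $d\ge3$ and $|\xi|^2$ divides $p$.} Then $p$ has degree at least two along every direction, so $\partial_vp\not\equiv0$ for all $v\neq0$. Consequently there are multi-indices $\alpha_1,\dots,\alpha_n$ of length $d-1$ such that the linear forms $\partial^{\alpha_i}p$ are independent. Moreover $N_v\not\equiv0$ for some $v$. To see this, note that Euler's identity gives
\[
\sum_i\xi_iN_{e_i}(\xi)=\tfrac14(d-2)!\,|\xi|^2\big(|\xi|^2\Delta p-2d(d-1)p\big).
\]
On homogeneous polynomials of degree $d$, the eigenvalues of $|\xi|^2\Delta$ are $d(d+n-2)-m(m+n-2)$, where $0\le m\le d$ and $d-m$ is even. Such a number equals $2d(d-1)$ only if $d(d-n)+m(m+n-2)=0$. As $d\ge3\ge n$, this requires $d=3$ and $m=0$, which violates the parity condition. With $v$ so chosen, and since the Hessian of $g$ vanishes at $x$, the map
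\[
\Theta(e,x)=\big(\partial_vg(x),\partial^{\alpha_1}g(x),\dots,\partial^{\alpha_n}g(x)\big)\in\R^{n+1}
\]
is a submersion at the given pair. It vanishes at every critical point with the same value of $d$.

For either type, the submersion property holds with $e$ restricted to a finite-dimensional space $E\subset C_c^\infty(\Omega)$. It persists on $U\times\overline B$, where $U$ is a neighborhood of $a$ and $B$ is a small ball around $x$.

For type I, consider the coefficients in $U$ for which $g$ has a degenerate critical point in $\overline B$. This set is closed in $U$. By parametric transversality it meets every slice $a'+E$ in a null set, so it is nowhere dense. For type II, consider the coefficients in $U$ for which $\Theta$ has a zero in $\overline B$. On every slice the zeros of $\Theta$ lie in a manifold of dimension $\dim E-1$. So this closed set is nowhere dense as well.

The space $\A^\infty\times\Omega$ is second countable. Countably many such neighborhoods therefore cover the pairs of type I and, for each $d$, the pairs of type II. Outside the resulting meager set of coefficients, there is no critical point of type II, and those of type I are nondegenerate. This proves the first assertion. The second follows by intersecting with the set $\mathsf R$ of Theorem \ref{main}.
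\end{proof}

\section{Proof of Theorem \ref{stab}}\label{S5}

We keep the notation $g_j=\partial_t^ju(\cdot,T)$ and $X=a\nabla g$. The critical points of $g$ lie in $\Omega$, and $a\Delta g=g_1$ at these points. The set $\mathsf C$ is open because $a\mapsto g$ is continuous from $\A^\infty$ to $C^2(\Ob)$. If $u_0\equiv1$, then $u(\cdot,s)\le1$, so $u(\cdot,t+s)\le u(\cdot,t)$. The strong maximum principle gives $g_1<0$ in $\Omega$, and thus $\mathsf C=\A^\infty$.

Since $X$ points inwards on $\Gamma$, the flow $\phi_\tau$ is defined on $\Ob$ for all $\tau\ge0$.

\begin{lemma}\label{inverse}
Let $a\in\mathsf C$. The operator $\mathcal Tf=-\int_0^\infty(f\circ\phi_\tau)J_\tau\,d\tau$ is bounded on $L^p(\Omega)$ for $2\le p<\infty$, locally uniformly in $a$. It maps $C^{1/2}(\Ob)$ into $C^\eta(\Ob)$ for some $\eta>0$. If $\beta,f\in L^2(\Omega)$ and $\div(\beta X)=f$, then $\beta=\mathcal Tf$.
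\end{lemma}

\begin{proof}
There is $c>0$ such that $g_1\le-c$ wherever $|\nabla g|\le c$. Along a trajectory $g$ increases at the rate $a|\nabla g|^2$, so the time spent in $\{|\nabla g|>c\}$ is bounded. Hence $\|J_\tau\|_\infty\le Ce^{-c\tau}$, locally uniformly in $a$. A change of variables gives
\[
\|(f\circ\phi_\tau)J_\tau\|_p\le\|J_\tau\|_\infty^{1-1/p}\|f\|_p .
\]
This proves boundedness, and the last assertion follows by letting $\tau\to\infty$ in \eqref{flux}. If $f\in C^{1/2}$, then $(f\circ\phi_\tau)J_\tau$ is $O(e^{-c\tau})$ in $C^0$ and $O(e^{C\tau})$ in $C^{1/2}$. By interpolation it decays exponentially in $C^\eta$ for small $\eta$.
\end{proof}

\begin{lemma}\label{forward}
Let $a$ range over a small open subset of $\A^\infty$, and let $\ta\in\A_+$. Put $z(t)=e^{-tL_{\ta}}u_0-e^{-tL_a}u_0$. Then, with a uniform constant $C$,
\[
\|\partial_t^jz(T)\|_2\le C^{j+1}j!\,\|\ta-a\|_2,\qquad j\ge0 .
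\]
\end{lemma}

\begin{proof}
With $h=\ta-a$ we have $z(t)=\int_0^te^{-(t-s)L_{\ta}}\div(h\nabla u(s))\,ds$. Lemma \ref{parabolic} gives
\[
\|z(T/2)\|_2\le C\|h\|_2\int_0^{T/2}(T/2-s)^{-1/2}s^{-3/4}\,ds\le C\|h\|_2 .
\]
For complex $t$ with $|t-T|\le T/4$, use Duhamel's formula along the segment from $T/2$ to $t$. On this segment $\nabla u$ is bounded, so $\|z(t)\|_2\le C\|h\|_2$. Cauchy's inequalities finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\mathsf R$ be the set of Theorem \ref{rigid}. By Theorem \ref{fixed}, the coefficients $a\in\mathsf C\cap\mathsf R$ with nondegenerate $g$ are dense in $\mathsf C$. It suffices to show that each of them has a neighborhood on which \eqref{lip} holds with a single constant.

Suppose that this fails at such an $a$. Then there are $a_i\to a$ in $\A^\infty$ and $\ta_i\in\A_+$, with solutions $u^i$ and $\tilde u^i$, such that
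\[
\delta_i=\|\ta_i-a_i\|_2>0,\qquad\|\tilde u^i(T)-u^i(T)\|_{H^2}=o(\delta_i).
\]
Along a subsequence, $\ta_i$ converges uniformly to an element of $\A_+$. By Lemma \ref{parabolic}(ii), this element has the same final state as $a$. It therefore equals $a$, by Theorem \ref{main}. Put
\[
h^i=\frac{\ta_i-a_i}{\delta_i},\qquad g^i_j=\partial_t^ju^i(T),\qquad w^i_j=\frac{\partial_t^j(\tilde u^i-u^i)(T)}{\delta_i}.
\]
Then $\|h^i\|_2=1$, $w^i_0\to0$ in $H^2$, and
\begin{equation}\label{seq}
\div(\ta_i\nabla w^i_j)+\div(h^i\nabla g^i_j)=w^i_{j+1}.
\end{equation}
By Lemma \ref{forward} and the energy estimate, each sequence $(w^i_j)_i$ is bounded in $H^1_0$. Along a further subsequence, $h^i\rightharpoonup h$ in $L^2$, and $w^i_j\to w_j$ weakly in $H^1_0$ and strongly in $L^2$. The limits satisfy \eqref{system} with $\sigma=0$. Moreover $w_0=0$ and $\|w_j\|_2\le C^{j+1}j!$.

The $\ta_i$ are uniformly Lipschitz, so \eqref{seq} with $j=0$ gives
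\begin{equation}\label{conv}
\div(h^i\nabla g^i_0)\to w_1\quad\text{in }L^2(\Omega).
\end{equation}
Lemma \ref{inverse} yields $1=\|h^i\|_2\le C\|\div(h^i\nabla g_0^i)\|_2$. Therefore $w_1\ne0$.

We check that the limit is a null family. Since $n\le3$, each $w_j$ lies in $L^6$. By Lemma \ref{inverse}, $h=a\,\mathcal Tw_1\in L^6$. Lemma \ref{elliptic} gives $w_1\in W^{1,6}\subset C^{1/2}$, and Lemma \ref{inverse} then shows that $h$ is H\"older continuous on $\Ob$. Each $h^i$ vanishes on $\Gamma$, so \eqref{conv} implies
\[
\int_\Omega h\nabla g\cdot\nabla\varphi\,dx+\int_\Omega w_1\varphi\,dx=0\qquad\text{for all }\varphi\in C^1(\Ob).
\]
Taking $\varphi$ supported in a shrinking collar of $\Gamma$, we find $h\,\partial_\nu g=0$ on $\Gamma$. Thus $h|_\Gamma=0$.

Theorem \ref{rigid} now gives $h=0$. Then $w_1=\div(h\nabla g)=0$, a contradiction.
\end{proof}

\appendix
\section{}

We state the standard estimates used above. For the first lemma see \cite{AQ} and \cite[Chapters 6 and 8]{GT}.

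\begin{lemma}\label{elliptic}
Let $b$ be positive and H\"older continuous on $\Ob$, and let $z\in H^1_0(\Omega)$ solve $\div(b\nabla z)=f+\div F$.

{\rm(i)} If $f,F\in L^p(\Omega)$ with $2\le p<\infty$, then $z\in W^{1,p}(\Omega)$.

{\rm(ii)} If $s>0$ is not an integer and $b,f,F$ are of class $C^s$ near a point of $\Ob$, then $z$ is of class $C^{s+1}$ near that point.

The corresponding estimates depend on $b$ only through $\min b$ and the indicated H\"older norms.
\end{lemma}

\begin{lemma}\label{parabolic}
Let $b\in\A$ and $u(t)=e^{-tL_b}u_0$.

{\rm(i)} As operators on $L^2$, $\|L_b^je^{-tL_b}\|\le j!\,t^{-j}$ for $t>0$. For $\operatorname{Re}t>0$,
\[
\|e^{-tL_b}\div F\|_2\le(\min b\cdot\operatorname{Re}t)^{-1/2}\|F\|_2 .
\]

{\rm(ii)} If $b_i\to b$ uniformly, then $e^{-tL_{b_i}}u_0\to u(t)$ in $L^2$. For $t>0$, the map $b\mapsto u(t)$ is continuous from $\A^\infty$ to $C^\infty(\Ob)$. It is smooth along finite-dimensional affine families, with derivatives continuous in $b$.

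{\rm(iii)} If $b\in\A^2$ and $u_0\in L^\infty(\Omega)$, then $\|\nabla u(t)\|_\infty\le Ct^{-3/4}$ for $0<t\le T$, and $\|\nabla u(t)\|_\infty\le C$ for $\operatorname{Re}t\ge T/2$. The constant is locally uniform in $b$.
\end{lemma}

Part (i) follows from the spectral theorem. Part (ii) follows from the resolvent identity in the Cauchy integral for the semigroup, together with Lemma \ref{elliptic}. The first bound in (iii) follows from analyticity of the semigroup on $L^{2n}(\Omega)$, see \cite[Chapter 3]{Lu}, and the Gagliardo--Nirenberg inequality. The second follows from the spectral theorem and Lemma \ref{elliptic}.

\end{document}
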